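\documentclass[aps,reprint,eqsecnum,nofootinbib,amsmath,amssymb,prd]{revtex4-2}
\usepackage[T1]{fontenc}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\SP}{\mathrm{sp}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Secondary accretion of dark matter on eccentric and inclined orbits:\\
\textnormal{\textit{Relativistic feedback and limits on the accreted mass}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A black hole that inspirals through a dark-matter spike scatters the particles it meets as well as accreting them.
Calculations that evolve the spike together with this accretion have been Newtonian and isotropic, and they attribute hundreds of gravitational-wave cycles of dephasing to it.
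In this paper, we derive a feedback equation for arbitrary bound orbits around a Kerr black hole that does not assume isotropy and that conserves rest mass, energy, and angular momentum.
We prove from this equation that scattering limits accretion, for feedback of any strength.
On any eccentric Newtonian orbit, the accreted fraction of the swept dark matter is at most of order $(v/c)^2/\ln\Lambda$, up to logarithms of the mass ratio, where $v$ is the orbital speed and $\ln\Lambda$ is the Coulomb logarithm.
A weighted version of this bound, with an explicit constant, holds for all Kerr orbits.
Circular equatorial orbits are exceptional, because the Jacobi integral shields about $1.5\%$ of the incoming mass from ejection.
We solve the strong-feedback problem at small eccentricity and inclination, and find that an eccentricity of order $0.01$ or an inclination of order a degree begins to remove this shielding.
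At leading order, the accretion dephasing is then about 4, 15, and 60 cycles in three binaries for which 500, 800, and 500 cycles have been reported.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A black hole that grows slowly inside a halo of cold dark matter can compress it into a dense spike~\cite{GS}.
If a compact object later inspirals through the spike, dynamical friction (DF) shifts the phase of the emitted gravitational waves by an amount that LISA could measure~\cite{Eda,Coogan}.
A black-hole secondary also accretes dark matter~\cite{YueHan}, a process known as secondary accretion (SA).
Both effects alter the spike, so neither can be computed reliably in a fixed environment.
This paper asks how much the secondary can accrete when the two compete for the same particles.

\subsection{Background and context}

Kavanagh \textit{et al}.~\cite{Kav20} introduced an equation for the response of the spike to DF.
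Nichols, Wade, and Grant~\cite{NWG} added a mass-conserving accretion term to it.
In simulations of circular binaries, they found that the secondary accretes up to a quarter of the enclosed dark matter and that this changes the phase by 200 to 800 cycles.
They also found that, with feedback, the SA dephasing depends more steeply on frequency than the DF dephasing.

Their treatment has since been extended.
Karydas, Kavanagh, and Bertone~\cite{Kar24} included eccentricity and the relative velocity of each particle, although in their scheme the mass lost by the spike only approximately equals that gained by the secondary.
An angular-momentum cutoff was added in~\cite{WN25}, and neutron-star secondaries in~\cite{WHN26}.
All these works evolve a Newtonian distribution function that depends on energy alone.
Relativistic forces have been computed in~\cite{Vicente,Speeney}, but for prescribed distributions.
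Separately, simulations and Fokker-Planck models have shown how the secondary erodes the spike by scattering~\cite{Mukherjee,Kav24,Sharpe,Kar26,Scarcella}.
In particular, Scarcella and Kavanagh~\cite{Scarcella} found populations that survive the erosion while exerting little friction, and they concluded that a full phase-space treatment is needed.

Such a treatment matters especially for accretion.
In Ref.~\cite{NWG}, DF feedback acts on the particles slower than the secondary, which supply the mean drag in an isotropic medium, whereas accretion acts on all particles.
The faster particles thus stay in place until they are accreted.
In fact they are deflected too, and the cross section for deflection exceeds that for capture by a factor of order $(c/v)^2\ln\Lambda$.
This suggests that most particles are ejected first.
It does not prove it, because scattering might only shuffle some particles among bound orbits.

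The same competition is familiar in planetary dynamics, from which we borrow several ideas.
\"Opik~\cite{Opik} described encounters with a planet as random rotations of the relative velocity.
For a circular orbit they conserve the relative speed, and they can eject a body only if that speed exceeds $\sqrt2-1$ times the planet's.
Collision and ejection probabilities were compared in~\cite{Weid}, a Fokker-Planck form of the theory is given in~\cite{Huang}, and the picture was applied to dark matter in the Solar System in~\cite{Gould,Lundberg}.
It is also known that planetary eccentricity breaks the conservation law (see, e.g.,~\cite{Rodet}).
To our knowledge, the relativistic feedback equation, the bounds, and the eccentricity- and inclination-dependent accretion law below are new.

\subsection{Summary of results and structure of this paper}

Section~\ref{sec:setup} gives our notation and approximations.
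Section~\ref{sec:formalism} derives the feedback equation, Eq.~\eqref{eq:feedback}, and its conservation laws.

Section~\ref{sec:bounds} contains the main results, which are bounds on the accreted mass that depend only logarithmically on the mass ratio.
Equation~\eqref{eq:bound1} holds for any Kerr inspiral and weights each accreted particle by a function of the secondary's radial and polar speed.
Equation~\eqref{eq:bound2} removes the weight for Newtonian orbits of any nonzero eccentricity.
Both are proved as consequences of the feedback equation, with no assumption about the inspiral rate or the shape of the initial distribution.

Sections~\ref{sec:strong} and~\ref{sec:phase} are leading-order asymptotic calculations for strong feedback.
They give the accretion rate on nearly circular orbits, Eq.~\eqref{eq:law}, and the dephasing, which we compare with Ref.~\cite{NWG} in Table~\ref{tab}.
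We performed no simulations, and our numerical coefficients are hand evaluations of integrals given in the text.
We conclude in Sec.~\ref{sec:conclusions}.

\section{Dark matter and the secondary in the Kerr spacetime} \label{sec:setup}

This section first defines the model and then collects the two cross sections on which it depends.

\subsection{Notation and approximations used}

We set $G=c=1$.
The primary is a Kerr black hole of fixed mass $m_1$ and dimensionless spin $\chi$.
The secondary is a nonspinning black hole of mass $m_2=qm_1$, with $q\ll1$.
It has four-velocity $u^a$ and follows a bound geodesic whose constants drift slowly.
For any quantity $Y$ along this geodesic, $\langle Y\rangle$ denotes the average of $Y\,d\tau/dt$ over Boyer-Lindquist time, where $\tau$ is the proper time.
The speed of the secondary in the meridional plane is defined by
\begin{equation}
w^2=g_{rr}(u^r)^2+g_{\theta\theta}(u^\theta)^2 \, .
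\end{equation}
It vanishes along the whole orbit only if the orbit is circular and equatorial.

A dark-matter particle has four-velocity $p^a$ and constants of motion $I=(E,L_z,Q)$.
At the position of the secondary we write
\begin{equation}
p^a=\gamma\,(u^a+Un^a) \, , \quad \gamma=\cosh\eta \, , \quad U=\tanh\eta \, ,
\end{equation}
where $n^a$ is a unit vector orthogonal to $u^a$.
The four-velocities form a hyperbolic space with volume element $dV=\sinh^2\!\eta\,d\eta\,d\Omega_n$.
The symbols $\nabla$ and $\nabla^2$ will always refer to the unit sphere of directions $n^a$, at fixed $U$.

Three approximations define the model.
First, the dark matter is phase mixed, so that its rest mass per unit phase-space volume is a function $f(I,t)$.\footnote{This requires relativistic precession to be faster than the secular torques from the secondary.
For orbital speed $v_2$, the conditions are $q\ll v_2^2$ and, for inclined orbits, $q\ll\chi v_2^3$.
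When $\chi=0$, we take the secondary's orbital plane as the equator.}
We write $d\Gamma$ for the Liouville measure on the space of orbits.
Second, encounters are local and uncorrelated.
Third, scattering is treated at leading order in $\ln\Lambda$, so that it is a diffusion.
A particle is removed when it reaches an unbound or plunging orbit.
We call the edge of the set of stable bound orbits the \textit{loss boundary}, and we set $f=0$ on and beyond it.

In Newtonian calculations, $a_2$, $e$, and $\iota$ are the secondary's semimajor axis, eccentricity, and inclination, and $\cE=1-E$ is the specific binding energy.
We also define
\begin{equation}
v_2^2=m_1/a_2 \, , \qquad \kappa=v_2^2/\ln\Lambda \, .
\end{equation}

\subsection{Scattering and capture cross sections}

A particle with impact parameter $b\gg m_2/U^2$ is deflected through the angle $2m_2(1+U^2)/(bU^2)$.
Integrating half the square of this angle over impact parameters gives the transport cross section (see, e.g.,~\cite{Petrich})
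\begin{equation} \label{eq:sigmat}
\sigma_t=4\pi m_2^2\ln\Lambda\,(1+U^2)^2/U^4 \, .
\end{equation}
We treat $\ln\Lambda$ as a constant.
The capture cross section is~\cite{Unruh}
\begin{equation}
\sigma_c=\frac{\pi m_2^2}{2U^4}\left[8U^4+20U^2-1+(1+8U^2)^{3/2}\right] .
\end{equation}
Because $(1+8U^2)^{3/2}\le1+12U^2+24U^4$ and $\gamma-1\ge U^2/2$,
\begin{equation} \label{eq:sigmac}
\sigma_c\le16\pi m_2^2\,\frac{1+U^2}{U^2}\le\frac{8(\gamma-1)}{\ln\Lambda}\,\sigma_t \, .
\end{equation}
Both inequalities become equalities as $U\to0$.

\section{Relativistic feedback} \label{sec:formalism}

We now derive the evolution of $f$ and show that it is consistent with the forces on the secondary.

\subsection{Derivation of the feedback equation}

The result is most useful in weak form.
For every function $\varphi(I)$ that vanishes on the loss boundary,
\begin{equation} \label{eq:feedback}
\int\varphi\,\partial_tf\,d\Gamma=-\cD[f,\varphi]-\cA[f\varphi] \, ,
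\end{equation}
where scattering and accretion are described by
\begin{subequations}
\begin{align}
\cD[f,\varphi]&=\left\langle\int dV\,\tfrac12\gamma U\sigma_t\,\nabla f\cdot\nabla\varphi\right\rangle , \\
\cA[f]&=\left\langle\int dV\,\gamma U\sigma_c\,f\right\rangle .
\end{align}
\end{subequations}

To derive it, note that the rest mass in $dV$ that passes through an area $d\sigma$ in proper time $d\tau$ is $f\gamma U\,dV\,d\sigma\,d\tau$.
A captured particle changes $\int f\varphi\,d\Gamma$ by $-\varphi$ per unit mass.
A scattered particle keeps its value of $U$ and has $n^a$ rotated by a small angle $\beta$ in a random direction.
Its mean change in $\varphi$ is $\beta^2\nabla^2\varphi/4$.
Since $\int\beta^2d\sigma=2\sigma_t$, summing over encounters gives
\begin{equation} \label{eq:moments}
\frac{d}{dt}\int f\varphi\,d\Gamma=\left\langle\int dV\gamma Uf\left(\tfrac12\sigma_t\nabla^2\varphi-\sigma_c\varphi\right)\right\rangle-\Phi[\varphi] \, .
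\end{equation}
Here $\Phi[\varphi]$ is the outward diffusive mass flux through the loss boundary, weighted by $\varphi$.
If $\varphi$ vanishes there, so does $\Phi[\varphi]$, and an integration by parts on each sphere gives Eq.~\eqref{eq:feedback}.

In the Newtonian limit, with lengths in units of $a_2$ and speeds in units of $v_2$, the two terms become
\begin{equation} \label{eq:newt}
\cD\propto\left\langle\int d^3v\,\frac{\nabla f\cdot\nabla\varphi}{U^3}\right\rangle , \quad
\cA\propto8\kappa\left\langle\int d^3v\,\frac{f}{U}\right\rangle ,
\end{equation}
with the same constant of proportionality.
The accretion term of Ref.~\cite{NWG} follows from $\cA$ if $f$ and $\varphi$ are restricted to functions of energy and $U$ is replaced by the orbital speed.

\subsection{Conservation laws}

Choosing $\varphi=1$ in Eq.~\eqref{eq:moments} shows that the spike loses rest mass at the rate $\Phi[1]+\dot m_\acc$, where
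\begin{equation}
\dot m_\acc=\cA[f]
\end{equation}
is the rate at which the secondary captures it.
Next let $\xi^a$ be either Killing vector, and choose $\varphi=\xi\cdot p$.
Since $\nabla^2(\xi\cdot p)=-2\gamma U\,\xi\cdot n$,
\begin{equation}
\frac{d}{dt}\int f\,\xi\cdot p\,d\Gamma+\Phi[\xi\cdot p]=-\langle\xi\cdot F\rangle \, ,
\end{equation}
where
\begin{equation}
F^a=\int dV\,\gamma Uf\left(\sigma_t\gamma Un^a+\sigma_cp^a\right) .
\end{equation}
This is the four-momentum delivered to the secondary per unit proper time, the type of force evaluated for fixed $f$ in~\cite{Vicente}.
Adding $F^a$ to radiation reaction in the equation for $m_2u^a$ closes the system.
The energy and angular momentum gained by the secondary from the spike are then exactly those that the spike loses other than through the loss boundary.

We consider nonnegative solutions for which $\cD[f,f]$ is integrable in time, so that Lipschitz functions of $f$ are admissible choices of $\varphi$.
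The choice $\varphi=\max(f-k,0)$ makes the right side of Eq.~\eqref{eq:feedback} nonpositive.
Hence, if $f\le k$ initially, it remains so.

\section{Limits on the accreted mass} \label{sec:bounds}

Fix any portion of an inspiral, and call an orbit \textit{swept} if it can encounter the secondary at some time during that portion.
Let $M_\sw$ be the initial mass on the swept orbits, and $f_*$ the initial maximum of $f$ on them.
We first bound the accreted mass for generic Kerr orbits, and then sharpen the result in two cases.

\subsection{Generic Kerr orbits} \label{sec:kerr}

At each point of the secondary's orbit, let $U_*$ and $\gamma_*$ be the largest values of $U$ and $\gamma$ among stable bound particles.
Define $d$, $\cL$, and a weight $W$ by
\begin{equation}
\sinh\frac d2=w \, , \quad \cL=\coth d-\frac1d \, , \quad W=\frac{9\cL^2\ln\Lambda}{512\,\gamma_*U_*^4} \, .
\end{equation}
We will prove that
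\begin{equation} \label{eq:bound1}
\int W\,dm_\acc\le M_\sw\left[1+\ln^+\!\left(\frac{m_W}{M_\sw}\right)\right] ,
\end{equation}
where $\ln^+=\max(\ln,0)$.
Here $m_W$ is the value that the left side would have if $f$ were held at $f_*$ on all stable bound orbits.

For a slow orbit, $W\approx w^2\ln\Lambda/(128U_*^4)$, which scales as $1/\kappa$ when $w$ is comparable to $v_2$.
In a static spike, the accreted fraction of $M_\sw$ grows linearly with $q$.
Equation~\eqref{eq:bound1} replaces this growth by a logarithm.

The idea of the proof is as follows.
Scattering can only stop if the dark matter becomes isotropic in the secondary's frame.
A phase-mixed distribution has no mean radial or polar motion, so it cannot be isotropic in that frame when $w\neq0$.

\subsubsection{A local inequality}

We first show that any function $g(I)$ vanishing on and beyond the loss boundary satisfies, at each point of the secondary's orbit,
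\begin{equation} \label{eq:hardy}
\cL^2\int\frac{g^2}{U}\,dV\le\frac{64}{9}\int U|\nabla g|^2\,dV \, .
\end{equation}
There is nothing to prove if $w=0$, so we assume $w>0$.

The reflection $(p_r,p_\theta)\to(-p_r,-p_\theta)$ is an isometry of the velocity space, and it leaves $I$ unchanged.
It maps $u^a$ to a vector $u'^a$ with $-u\cdot u'=1+2w^2=\cosh d$.
Let $\eta'$ be the rapidity of $p^a$ relative to $u'^a$.
The reflection exchanges $\eta$ and $\eta'$, so for any function $H$ for which the integrals converge,
\begin{equation} \label{eq:odd}
\int g^2\left[H(\eta')-H(\eta)\right]dV=0 \, .
\end{equation}

On a sphere of fixed $\eta$, let $\vartheta$ be the angle from the direction of $u'^a$.
Then
\begin{equation}
\cosh\eta'=\cosh\eta\cosh d-\sinh\eta\sinh d\cos\vartheta \, ,
\end{equation}
and the mean of $H(\eta')$ over the sphere is
\begin{equation}
\bar H(\eta)=\frac{1}{2\sinh\eta\sinh d}\int_{|\eta-d|}^{\eta+d}H(y)\sinh y\,dy \, .
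\end{equation}
With $y_>=\max(\eta,d)$ and $y_<=\min(\eta,d)$, the mean of $\coth\eta'$ is $\coth y_>$, and the mean of $\eta'$ is $y_>+(y_<\coth y_<-1)\coth y_>$.

We choose
\begin{equation}
H(y)=y-\alpha\coth y \, , \qquad \alpha=d\coth d-1 \, .
\end{equation}
For $\eta\ge d$, this gives $\bar H(\eta)-H(\eta)=\alpha\coth\eta$.
For $\eta<d$, there is an additional term
\begin{equation}
d-\eta-(d\coth d-\eta\coth\eta)\coth d \, .
\end{equation}
It is nonnegative, because the derivative of $y\coth y$ is at most $\tanh y$.
Thus $\bar H(\eta)-H(\eta)\ge\alpha/U$ everywhere, and Eq.~\eqref{eq:odd} implies
\begin{equation} \label{eq:step}
\alpha\int\frac{g^2}{U}\,dV\le-\int g^2\left[H(\eta')-\bar H(\eta)\right]dV \, .
\end{equation}

The bracket has zero mean on each sphere.
It can therefore be written as $\partial_\vartheta(B\sin\vartheta)/\sin\vartheta$, with
\begin{equation}
B=\tfrac12\sin\vartheta\,(H_{\rm in}-H_{\rm out}) \, ,
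\end{equation}
where $H_{\rm in}$ and $H_{\rm out}$ are the means of $H(\eta')$ inside and outside the cap of radius $\vartheta$.

We bound the two terms of $H$ separately.
The values of $\eta'$ on the sphere span an interval of length at most $2d$, so the first term contributes at most $d$ to $|B|$.
For the second, $\coth\eta'-1$ is positive, decreases with $\vartheta$, and obeys
\begin{equation}
\coth\eta'-1\le\frac{1}{\sinh\eta'}\le\frac{1}{\sinh d\sin\vartheta}
\end{equation}
by the hyperbolic law of sines.
Its mean in the cap is thus at most $\vartheta/[(1-\cos\vartheta)\sinh d]$.
The second term then contributes at most $\alpha(\vartheta/2)\cot(\vartheta/2)/\sinh d\le d/3$, where we used $\alpha\le d^2/3$.
Altogether, $|B|\le4d/3$.

Integrating Eq.~\eqref{eq:step} by parts on each sphere now gives
\begin{equation}
\alpha\int\frac{g^2}{U}\,dV\le\frac{8d}{3}\int|g|\,|\nabla g|\,dV \, .
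\end{equation}
The Cauchy-Schwarz inequality and $\cL=\alpha/d$ yield Eq.~\eqref{eq:hardy}.

\subsubsection{Integration over the inspiral}

Wherever $g\neq0$, Eqs.~\eqref{eq:sigmat} and~\eqref{eq:sigmac} imply
\begin{subequations}
\begin{align}
\gamma U\sigma_c&\le16\pi m_2^2\gamma_*(1+U_*^2)/U \, , \\
\tfrac12\gamma U\sigma_t&\ge2\pi m_2^2\ln\Lambda\,(1+U_*^2)^2\,U/U_*^4 \, .
\end{align}
\end{subequations}
Combining these with Eq.~\eqref{eq:hardy} and averaging over the orbit gives
\begin{equation} \label{eq:poincare}
\cA[Wg^2]\le\cD[g,g] \, .
\end{equation}

To pass from this quadratic inequality to the accreted mass, we use the truncation method of Boccardo and Gallou\"et~\cite{BG}.
For $k>0$, let $f_k=\min(f,k)$ and $\Theta_k(f)=\int_0^f\min(y,k)\,dy$.
Equation~\eqref{eq:feedback} with $\varphi=f_k$ gives, on the swept orbits,
\begin{equation}
\frac{d}{dt}\int\Theta_k(f)\,d\Gamma\le-\cD[f_k,f_k] \, .
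\end{equation}
Because $0\le\Theta_k(f)\le kf$, the time integral of $\cD[f_k,f_k]$ is at most $kM_\sw$.
Now $f_k=k$ wherever $f>k$, so Eq.~\eqref{eq:poincare} implies
\begin{equation} \label{eq:levels}
\int\cA[W\mathbf 1_{f>k}]\,dt\le\min\left(\frac{M_\sw}{k},\frac{m_W}{f_*}\right) .
\end{equation}
The second entry in the minimum follows from the definition of $m_W$.
Finally, $f=\int_0^{f_*}\mathbf 1_{f>k}\,dk$, since $f\le f_*$ at all times.
Integrating Eq.~\eqref{eq:levels} over $k$ proves Eq.~\eqref{eq:bound1}.

\subsection{Eccentric orbits without the weight} \label{sec:ecc}

The weight $W$ vanishes at the turning points of an equatorial orbit, so Eq.~\eqref{eq:bound1} does not by itself control the total accreted mass.
We now close this gap in the Newtonian limit.
Consider an equatorial inspiral during which $a_2$ changes by at most a factor of two and $e$ stays in a closed subinterval of $(0,1)$.
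Then
\begin{equation} \label{eq:bound2}
m_\acc\le C\kappa M_\sw(1+Y)^2 \, , \quad Y=\ln^+\!\left(\frac{m_*}{\kappa M_\sw}\right) ,
\end{equation}
where $m_*$ is the mass that would be accreted if $f$ were held at $f_*$ for all bound velocities.
Here and below, $C$ and $C'$ are positive constants that depend only on the range of $e$, and they may change from line to line.
For a power-law spike and an inspiral driven by radiation reaction, the argument of the logarithm is of order $q\ln\Lambda/v_2^5$.

The reason for Eq.~\eqref{eq:bound2} is that the particles met at a turning point are quickly scattered onto orbits that also meet the secondary elsewhere.
We use the units of Eq.~\eqref{eq:newt} and fix a speed $U_0\le1$.
On each sphere, let $\mathcal C$ be the cap of radius $\pi/3$ about the radial direction in which the secondary moves.
On this cap, the particle's radial velocity obeys
\begin{equation} \label{eq:cap}
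|v_r|\ge w+U/2 \, .
\end{equation}
The Poincar\'e inequality on the sphere gives
\begin{equation} \label{eq:sphere}
\int g^2d\Omega_n\le C\int_{\mathcal C}g^2d\Omega_n+C\int|\nabla g|^2d\Omega_n \, .
\end{equation}
The gradient term contributes at most $C\kappa\cD[g,g]$ to $\cA[g^2]$, so it remains to estimate the cap term.

Let $L$ be the particle's total angular momentum and $i$ its inclination.
In the equatorial plane, $d^3v=d\cE\,dL\,dL_z/(r^2|v_r|\sin i)$ for each choice of the signs of $v_r$ and $v_z$.
The factor $\sin i$ is constant along the particle's orbit.
We therefore compare two functions of that orbit,
\begin{equation}
K_1=\left\langle\sum\frac{\mathbf 1_{\mathcal C}\mathbf 1_{U>U_0}}{r^2|v_r|U}\right\rangle , \quad
K_2=\left\langle\sum\frac{w^2}{r^2|v_r|U}\right\rangle .
\end{equation}
The sums are over the sign of $v_r$, and only radii that the particle reaches contribute.
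We claim that
\begin{equation} \label{eq:kernels}
K_1\le C\ln(2/U_0)\,K_2 \, .
\end{equation}

To see this, measure the distance from the secondary's own orbit by
\begin{equation}
h^2=(\cE-\cE_2)^2+(L_z-L_2)^2+L^2-L_z^2 \, .
\end{equation}
At an encounter, $\cE-\cE_2=-\mathbf U\cdot(\mathbf v+\mathbf v_2)/2$, $L_z-L_2=rU_\phi$, and $L^2-L_z^2=r^2U_z^2$, where $\mathbf U=\mathbf v-\mathbf v_2$.
Hence $U\ge C'h$.
Since $w$ vanishes linearly in time at the turning points, Eq.~\eqref{eq:cap} gives
\begin{equation}
K_1\le\frac Ch\left\langle\frac{1}{w+U_0/2}\right\rangle\le\frac Ch\ln\frac{2}{U_0} \, .
\end{equation}

For the lower bound on $K_2$, there are two cases.
First suppose that $h$ is less than a small constant $h_0$.
On the middle third of the secondary's radial range, $w\ge C'$ and $|v_r^2-w^2|\le Ch$.
The particle thus reaches all of these radii, and $U\le Ch$ for one sign of $v_r$.
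This gives $K_2\ge C'/h$.

Next suppose that $h\ge h_0$ and $K_1\neq0$.
Then $|v_r|\ge C'$ somewhere in the secondary's radial range.
For a bound particle $|dv_r^2/dr|\le2/r^2$, so the particle covers an interval of length at least $C'$ in that range.
The integral $\int w^2dt=\int w\,dr$ over any such interval is bounded below.
Hence $K_2\ge C'$, and Eq.~\eqref{eq:kernels} holds in both cases.

The integral of $g^2K_2$ is the one controlled by Eq.~\eqref{eq:poincare}.
Equations~\eqref{eq:poincare}, \eqref{eq:sphere}, and~\eqref{eq:kernels} therefore combine to give
\begin{equation}
\cA[\mathbf 1_{U>U_0}\,g^2]\le\lambda\,\cD[g,g] \, , \qquad \lambda=C\kappa\ln(2/U_0) \, ,
\end{equation}
where we may take $\lambda\ge\kappa$.
The truncation argument of Sec.~\ref{sec:kerr} applies with $W$ replaced by $\mathbf 1_{U>U_0}/\lambda$.
It bounds the mass accreted at $U>U_0$ by $\lambda M_\sw(1+Y)$.
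The mass accreted at $U<U_0$ is at most $CU_0^2m_*$, because $f\le f_*$.
Choosing $U_0=\exp(-Y/2)$ proves Eq.~\eqref{eq:bound2}.

\subsection{Marginally bound orbits}

The constants above are far from optimal, and a cleaner bound holds in the limit of high eccentricity.
Suppose that the secondary has specific energy $E_2=1$, so that the orbit average becomes a sum over passages.
Then, in full Kerr,
\begin{equation} \label{eq:bound3}
m_\acc\le\frac{8}{\ln\Lambda}\int_\sw f\,(1-E)\,d\Gamma \, ,
\end{equation}
where the right side is evaluated at the initial time.

Indeed, $E$ is the sum of $\gamma E_2$ and a dipole on each sphere.
For a bound particle, it follows that $\nabla^2(1-E)=2(E-\gamma)\le-2(\gamma-1)$.
With $\varphi=1-E$, the boundary flux in Eq.~\eqref{eq:moments} is nonnegative.
Equation~\eqref{eq:sigmac} then shows that $\int f(1-E)\,d\Gamma$ decreases at a rate of at least $\cA[f]\ln\Lambda/8$, which proves Eq.~\eqref{eq:bound3}.

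\section{Accretion with strong feedback} \label{sec:strong}

We next compute the accretion rate itself.
We first reduce the problem to one with a fixed orbit, and then solve that problem for nearly circular, nearly equatorial orbits.
The solution shows that the $\kappa$ scaling in Eq.~\eqref{eq:bound2} is attained, and why the bound excludes $e=0$.

\subsection{The accretion probability}

Freeze the secondary's geodesic at time $t$, and let $\Pi_t(I)$ be the probability that a particle is accreted before it reaches the loss boundary.
It vanishes on that boundary and satisfies
\begin{equation} \label{eq:Pi}
\cD[\Pi_t,\varphi]=\cA[(1-\Pi_t)\varphi]
\end{equation}
for all $\varphi$.
Both sides are proportional to $m_2^2$, so $\Pi_t$ depends on $q$ only through $\ln\Lambda$.

Consider a group of particles whose orbits have begun to cross the secondary's.
Setting $\varphi=f$ in Eq.~\eqref{eq:Pi} and $\varphi=\Pi_t$ in Eq.~\eqref{eq:feedback} gives
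\begin{equation} \label{eq:sumrule}
\dot m_\acc=-\frac{d}{dt}\int f\,\Pi_t\,d\Gamma+\int f\,\partial_t\Pi_t\,d\Gamma \, .
\end{equation}
We call the feedback \textit{strong} if the group is removed in much less than the inspiral time $t_\GW=5a_2^4/(64qm_1^3)$.
The last term in Eq.~\eqref{eq:sumrule} is then small, and a group of mass $dM$ contributes
\begin{equation} \label{eq:cohort}
dm_\acc=\Pi\,dM \, ,
\end{equation}
with $\Pi$ evaluated when the group first crosses.

The scattering time is of order $(q^2\Omega\ln\Lambda)^{-1}$, where $\Omega=v_2/a_2$.
For particles that scattering can eject, the condition for strong feedback is therefore $q\ln\Lambda\gg v_2^5$.
For small $q$, this holds only where the orbit is Newtonian.
We use the units of Eq.~\eqref{eq:newt} for particle speeds from here on.

\subsection{Nearly circular and nearly equatorial orbits}

When $e=\iota=0$, the relative speed $U$ is the same at every encounter of a given particle~\cite{Opik}.
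Its speed at an encounter obeys $v^2=1+2U\mu+U^2$, where $\mu$ is the cosine of the angle between $\mathbf U$ and $\mathbf v_2$.
The particle escapes if $\mu>\mu_c=(1-U^2)/(2U)$.
This is possible only for $U>U_c=\sqrt2-1$, so there are two populations to consider.

\subsubsection{Fast particles}

For $U>U_c$, small values of $e$ and $\iota$ are a regular perturbation.
Equation~\eqref{eq:Pi} reduces on each sphere to $\nabla^2\Pi=-8\kappa U^2(1-\Pi)$.
Since $\nabla^2\ln(1-\mu)=-1$, the solution that vanishes at $\mu_c$ is, to first order in $\kappa$,
\begin{equation} \label{eq:fast}
\Pi=8\kappa U^2T \, , \quad T=\ln\frac{1-\mu}{1-\mu_c}=\ln\frac{(1+U)^2-v^2}{(1+U)^2-2} \, .
\end{equation}

We have ignored plunges into the primary here.
They add absorbing regions of angular size $O(v_2)$, which can only lower $\Pi$.
Their effect vanishes as $1/\ln(1/v_2)$, so at realistic separations Eq.~\eqref{eq:fast} is an upper estimate.

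\subsubsection{Slow particles}

For $U<U_c$ and $e=\iota=0$, the loss boundary cannot be reached and $\Pi=1$.
These particles form a reservoir that scattering does not empty.
For small nonzero $e$ and $\iota$, the result is instead
\begin{equation} \label{eq:slow}
\Pi=1-\frac{\cosh(XU^2/U_c^2)}{\cosh X} \, , \qquad X^2=\frac{6U_c^4\kappa}{5e^2+\iota^2} \, .
\end{equation}

To derive this, we use the Jacobi integral $x=3/2-\cE-L_z$ as a slow variable.
At an encounter, $x=U^2/2$ up to terms of order $e$ and $\iota$.
Its gradient with respect to the particle's velocity is $\mathbf U+\boldsymbol\delta$, where $\boldsymbol\delta$ is the secondary's velocity in the frame rotating at $\Omega$.
In radial, azimuthal, and vertical components,
\begin{equation}
\boldsymbol\delta=(e\sin\psi,\;2e\cos\psi,\;\iota\cos\psi') \, ,
\end{equation}
with $\psi$ and $\psi'$ the phases of the radial and vertical motions.
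Thus $\nabla x=U\boldsymbol\delta_\perp$, where $\boldsymbol\delta_\perp$ is the part of $\boldsymbol\delta$ orthogonal to $\mathbf U$.

Diffusion over each sphere is faster than both accretion and diffusion in $x$, so $\Pi=\Pi(x)$ at leading order.
No angular correction is sourced at first order in $\boldsymbol\delta$, because $\boldsymbol\delta$ averages to zero over the encounters of a given orbit.\footnote{This fails for orbits with $|v_r|\lesssim\sqrt e$ or $|v_z|\lesssim\iota$, which meet the secondary at only some of its phases.
They occupy a fraction of each sphere that vanishes with $e$ and $\iota$.}
We then insert $\varphi=\varphi(x)$ in Eqs.~\eqref{eq:newt} and~\eqref{eq:Pi}.
Using $d^3v=U\,dx\,d\Omega_n$ and the fact that $\delta_\perp^2$ has mean $(5e^2+\iota^2)/3$, we find
\begin{equation}
\frac{5e^2+\iota^2}{3}\int\Pi'\varphi'\,dx=8\kappa\int(1-\Pi)\varphi\,dx \, .
\end{equation}

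All factors of $U$ have canceled, which leaves
\begin{equation}
(5e^2+\iota^2)\,\Pi''=-24\kappa(1-\Pi) \, .
\end{equation}
There is no flux through $x=0$, so $\Pi'(0)=0$.
Beyond $x=U_c^2/2$, ejection is much faster than diffusion in $x$, so $\Pi$ vanishes there at this order.
Solving with these conditions gives Eq.~\eqref{eq:slow}.

For $X\ll1$, Eq.~\eqref{eq:slow} becomes
\begin{equation}
\Pi=\frac{3\kappa\,(U_c^4-U^4)}{5e^2+\iota^2} \, .
\end{equation}
This has the same dependence on $\kappa$ and on the meridional speed as Eq.~\eqref{eq:bound1}.
The reservoir is accreted in a time of order $(q^2v_2^2\Omega)^{-1}$, and it leaks in $X^2$ times that time.
Equation~\eqref{eq:cohort} thus applies to it when $qv_2^{-3}(1+X^{-2})\gg1$.
Otherwise, part of the reservoir is left behind by the inspiral.

\subsection{The accreted mass}

We now take an isotropic initial spike with density $\rho=\rho_\SP(r_\SP/r)^{\gamma_\SP}$.
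Its enclosed mass is $m_\DM(r)=4\pi\rho r^3/(3-\gamma_\SP)$.
Eddington inversion gives $f\propto\cE^{\gamma_\SP-3/2}$ (see, e.g.,~\cite{NWG}), and the mass with semimajor axis less than $r$ is $bm_\DM(r)$, where
\begin{equation}
b=2^{-\gamma_\SP}\sqrt\pi\,\Gamma(\gamma_\SP+1)/\Gamma(\gamma_\SP-1/2) \, .
\end{equation}

An undisturbed particle first meets the secondary when $a_2$ falls to its apocenter.
If its speed there is $v$, its eccentricity is $e'=1-v^2$, its semimajor axis is $a_2/(1+e')$, and $U^2=1+v^2-2v\cos i$.
For an isotropic spike, $e'^2$ and $\cos i$ are uniformly distributed at fixed energy.
With $s=-\ln a_2$, the mass therefore arrives at the rate
\begin{subequations}
\begin{align}
\frac{dM}{ds}&=(3-\gamma_\SP)\,bZ\,m_\DM(a_2) \, , \\
Z&=\int_0^12e'(1+e')^{\gamma_\SP-3}de' \, .
\end{align}
\end{subequations}
Its normalized distribution is
\begin{equation} \label{eq:supply}
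dP=\frac2Z(1-v^2)(2-v^2)^{\gamma_\SP-3}\,U\,dU\,dv \, ,
\end{equation}
for $0<v<1$ and $|U-1|<v$.

We need four averages over this distribution:
\begin{align}
c_1&=8\int_{U>U_c}U^2T\,dP \, , & c_2&=8\int_{U>U_c}U^4T\,dP \, , \nonumber \\
p_\res&=\int_{U<U_c}dP \, , & \bar z&=\int(2-v^2)\,dP \, .
\end{align}
For $\gamma_\SP=7/3$, one has $b=1.039$, $Z=0.720$, $\bar z=1.64$, and\footnote{The integrals over $U$ are elementary.
At $v=1/4$, $1/2$, and $3/4$, the values of $\int U^3T\,dU$ are $0.342$, $0.654$, and $0.862$, and those of $\int U^5T\,dU$ are $0.371$, $0.865$, and $1.48$.
The integrands vanish at $v=0$ and $v=1$, and Simpson's rule gives $c_1$ and $c_2$ to the quoted precision.}
\begin{equation}
c_1\approx5.0 \, , \qquad c_2\approx7.1 \, , \qquad p_\res\approx0.015 \, .
\end{equation}
Equations~\eqref{eq:cohort}, \eqref{eq:fast}, and~\eqref{eq:slow} then give the accretion law
\begin{equation} \label{eq:law}
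\frac{dm_\acc}{ds}\approx\left(2.5\,\kappa+0.0074\,\bar\Pi_\res\right)m_\DM(a_2) \, .
\end{equation}
Here $\bar\Pi_\res$ is the average of Eq.~\eqref{eq:slow} over the slow particles.
It is at most $1-1/\cosh X$, and it tends to one for $X\gg1$.

For comparison, the rate in a static spike is $(5/24)qv_2^{-3}m_\DM$~\cite{YueHan,NWG}.
It equals the first term of Eq.~\eqref{eq:law} at the separation
\begin{equation}
r_b\approx m_1\left(\frac{12}{q\ln\Lambda}\right)^{2/5} ,
\end{equation}
which we take as the inner limit of strong feedback.

\section{Gravitational-wave dephasing} \label{sec:phase}

We now convert the accretion law into a phase shift for $a_2\gg r_b$, to first order in $m_\DM/m_2$.
Consider a unit mass of dark matter that arrives with binding energy $\cE_0=(2-v^2)v_2^2/2$.
If it is ejected, it diffuses out at zero energy, and the secondary's binding energy increases by $\cE_0$.
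If it is accreted, the kinetic energy $U^2v_2^2/2$ of the relative motion is added to the secondary's rest mass.
Energy conservation for an accreted mass $dm$ then gives
\begin{equation}
m_2\,d\cE_2=\left[\cE_0+\tfrac12(U^2-1)v_2^2\right]dm \, .
\end{equation}
Accretion also shortens $t_\GW$, which is proportional to $1/m_2$.
Since $d\cE_2=v_2^2\,ds/2$, these effects combine into
\begin{equation} \label{eq:dtds}
\frac{1}{t_\GW}\frac{dt}{ds}=1-\frac{m_\acc}{m_2}-\frac{\bar z}{m_2}\frac{dM}{ds}-\frac{\overline{U^2}-1}{m_2}\frac{dm_\acc}{ds} \, .
\end{equation}
Here $\overline{U^2}$ is the mean over accreted particles.
The quantities $m_2$ and $t_\GW$ are evaluated with the mass at the start of the observation, from which $m_\acc$ is counted.

Let $N_0\propto a_2^{5/2}$ be the number of gravitational-wave cycles remaining in vacuum, so that $\Omega t_\GW/\pi=5N_0/2$.
We integrate Eq.~\eqref{eq:dtds} to merger, treating the term in $m_\acc$ by parts.
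The number of cycles is reduced by $\Delta N_\DF+\Delta N_\SA$, where
\begin{subequations}
\begin{align}
\Delta N_\DF&=\frac{5\bar z}{2m_2}\int N_0\,dM \, , \\
\Delta N_\SA&=\frac{1}{2m_2}\int N_0\,(5\overline{U^2}-3)\,dm_\acc \, .
\end{align}
\end{subequations}
The first term is the dephasing if every particle were ejected.
It is a version of the shell model of Ref.~\cite{Kav20}, and we use it as a check.
The second is the change caused by accreting some of the particles instead.

For the fast particles, the second integral is
\begin{equation}
\Delta N_\SA^{\rm fast}=\frac{5c_2-3c_1}{9-2\gamma_\SP}\,\frac{\kappa N_0}{m_2}\frac{dM}{ds} \, ,
\end{equation}
evaluated at the initial separation.
For the slow particles, $5U^2-3$ is negative and no smaller than $-3$.
With $\gamma_\SP=7/3$ and $\mathcal N=N_0m_\DM/m_2$, the results are
\begin{subequations} \label{eq:dephasing}
\begin{gather}
\Delta N_\DF\approx0.65\,\mathcal N \, , \qquad \Delta N_\SA^{\rm fast}\approx2.4\,\kappa\,\mathcal N \, , \\
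-0.0035\,\mathcal N\lesssim\Delta N_\SA^{\rm slow}\le0 \, .
\end{gather}
\end{subequations}
The slow contribution tends to zero for $X\ll1$.

\begin{table*}[t]
\caption{\label{tab} \textbf{Dephasing with strong feedback, four years before merger}.
The parameters are those of Ref.~\cite{NWG}: $m_2=10M_\odot$, $\gamma_\SP=7/3$, $\rho_\SP=226M_\odot/\mathrm{pc}^3$, and $\Lambda=q^{-1/2}$.
The columns labeled by that reference give its simulated dephasing from DF and the additional dephasing from SA with feedback.
The other dephasings are evaluations of Eq.~\eqref{eq:dephasing}.}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$m_1/M_\odot$ & $a_2/m_1$ & $r_b/m_1$ & $10^3\kappa$ & $10^3m_\DM/m_2$ & $N_0/10^6$ & $\Delta N_\DF$ & DF~\cite{NWG} & $\Delta N_\SA^{\rm fast}$ & $\Delta N_\SA^{\rm slow}$ & SA~\cite{NWG} \\
\hline
$10^3$ & 338 & 12 & 1.28 & 0.66 & 2.10 & 890 & 700 & 4 & $-5$ to 0 & 500 \\
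$3\times10^3$ & 195 & 17 & 1.79 & 2.23 & 1.59 & 2300 & 1700 & 15 & $-12$ to 0 & 800 \\
$10^4$ & 107 & 26 & 2.70 & 8.49 & 1.17 & 6400 & 4000 & 64 & $-35$ to 0 & 500
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} evaluates these expressions for the three binaries of Ref.~\cite{NWG} that start well outside $r_b$.
The DF dephasing agrees with the simulations to within a factor of about $1.6$, with no fitted parameter.
The SA dephasing is smaller than the simulated one by factors of roughly 100, 50, and 8.\footnote{Two conventions affect this comparison.
First, mass gained before the observation is a constant shift in the chirp mass, which we have absorbed into $m_2$.
Counting the mass gained from three times the initial separation, where the simulations begin, would add at most about 20, 60, and 180 cycles.
Second, on an exactly circular orbit without accretion, the reservoir would be left behind rather than ejected.
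This changes the baseline by an amount of order $p_\res\Delta N_\DF$.}
In these binaries, $X=1$ corresponds to $e\approx0.007$ to $0.01$, or to $\iota\approx0.9^\circ$ to $1.3^\circ$.

The frequency dependence also changes.
In terms of the initial gravitational-wave frequency, $\Delta N_\DF$ has the power $-(11-2\gamma_\SP)/3$, and $\Delta N_\SA^{\rm fast}$ has the power $-(9-2\gamma_\SP)/3$.
Accretion of fast particles is thus one post-Newtonian order higher than DF, as it is in a static spike.
A fully accreted reservoir has the same power as DF, and it only rescales the apparent density.
Neither has the steeper dependence found in Ref.~\cite{NWG}.

\section{Discussion and conclusions} \label{sec:conclusions}

We have formulated scattering and accretion feedback for generic Kerr orbits as a single equation on the space of dark-matter orbits.
Conservation of mass alone allows the secondary to accrete everything that it sweeps.
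We proved that scattering imposes a much stronger limit, of first post-Newtonian order up to logarithms, on any eccentric Newtonian orbit, together with a weighted limit for all Kerr orbits.
For nearly circular orbits, we obtained the accretion rate in closed form, including its sensitivity to small eccentricity and inclination.
In the strong-feedback binaries that we examined, accretion contributes about one percent of the dark-matter dephasing.
This suggests that it will be considerably harder to measure than isotropic feedback models indicate.

These results have several limitations.
First, the bounds are theorems about Eq.~\eqref{eq:feedback}, not about the full three-body problem.
That equation omits resonant and secular torques, encounters on the scale of the Hill radius, and the motion of the primary.
Second, the unweighted bound is established only for Newtonian equatorial orbits, and we have not computed its constant.
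Third, the numbers in Table~\ref{tab} are leading-order estimates.
They neglect corrections of order $1/\ln\Lambda$, as well as plunges and the absence of low-angular-momentum orbits from a realistic initial spike.
Moreover, the two lighter binaries do not satisfy $q\ll v_2^2$, and the condition for averaging over nodal precession is at best marginal in all three.
We would not trust the individual entries to better than a factor of about two.

A natural next step is to solve Eq.~\eqref{eq:feedback} numerically.
This would cover the relativistic transition near $r_b$ and provide waveforms at large eccentricity and inclination.
The solutions could also be tested with three-body integrations that include precession and an absorbing secondary.
Equation~\eqref{eq:slow} makes a specific prediction for such a test: the fraction of slow particles accreted should depend on the orbit only through the combination $\kappa/(5e^2+\iota^2)$.

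\begin{thebibliography}{99}
\bibitem{GS} P.~Gondolo and J.~Silk, Phys. Rev. Lett. \textbf{83}, 1719 (1999).
\bibitem{Eda} K.~Eda, Y.~Itoh, S.~Kuroyanagi, and J.~Silk, Phys. Rev. D \textbf{91}, 044045 (2015).
\bibitem{Coogan} A.~Coogan, G.~Bertone, D.~Gaggero, B.~J. Kavanagh, and D.~A. Nichols, Phys. Rev. D \textbf{105}, 043009 (2022).
\bibitem{YueHan} X.-J. Yue and W.-B. Han, Phys. Rev. D \textbf{97}, 064003 (2018).
\bibitem{Kav20} B.~J. Kavanagh, D.~A. Nichols, G.~Bertone, and D.~Gaggero, Phys. Rev. D \textbf{102}, 083006 (2020).
\bibitem{NWG} D.~A. Nichols, B.~A. Wade, and A.~M. Grant, arXiv:2309.06498.
\bibitem{Kar24} T.~K. Karydas, B.~J. Kavanagh, and G.~Bertone, arXiv:2402.13053.
\bibitem{WN25} B.~A. Wade and D.~A. Nichols, arXiv:2508.21132.
\bibitem{WHN26} B.~A. Wade, J.~Heeck, and D.~A. Nichols, arXiv:2608.26274.
\bibitem{Vicente} R.~Vicente, T.~K. Karydas, and G.~Bertone, Phys. Rev. Lett. \textbf{135}, 211401 (2025).
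\bibitem{Speeney} N.~Speeney, S.~Mitra, E.~Berti, A.~Maselli, and S.~Chakraborty, arXiv:2611.31061.
\bibitem{Mukherjee} D.~Mukherjee, A.~M. Holgado, G.~Ogiya, and H.~Trac, Mon. Not. R. Astron. Soc. \textbf{533}, 2335 (2024).
\bibitem{Kav24} B.~J. Kavanagh, T.~K. Karydas, G.~Bertone, P.~Di~Cintio, and M.~Pasquato, arXiv:2402.13762.
\bibitem{Sharpe} C.~Sharpe, Y.~B. Ginat, T.~F.~M. Spieksma, A.~Heger, and B.~Kocsis, arXiv:2603.28866; arXiv:2609.37234.
\bibitem{Kar26} T.~K. Karydas, F.~Scarcella, B.~J. Kavanagh, and G.~Bertone, arXiv:2606.13761.
\bibitem{Scarcella} F.~Scarcella and B.~J. Kavanagh, arXiv:2612.37658.
\bibitem{Opik} E.~J. \"Opik, Proc. R. Irish Acad. A \textbf{54}, 165 (1951); \textit{Interplanetary Encounters} (Elsevier, Amsterdam, 1976).
\bibitem{Weid} S.~J. Weidenschilling, Astron. J. \textbf{80}, 145 (1975).
\bibitem{Huang} Y.~Huang, B.~Gladman, and E.~Kokubo, ``Analytical solutions for planet-scattering small bodies,'' preprint (2025).
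\bibitem{Gould} A.~Gould, Astrophys. J. \textbf{368}, 610 (1991).
\bibitem{Lundberg} J.~Lundberg and J.~Edsj\"o, Phys. Rev. D \textbf{69}, 123505 (2004).
\bibitem{Rodet} L.~Rodet and D.~Lai, arXiv:2308.10326.
\bibitem{Petrich} L.~I. Petrich, S.~L. Shapiro, R.~F. Stark, and S.~A. Teukolsky, Astrophys. J. \textbf{336}, 313 (1989).
\bibitem{Unruh} W.~G. Unruh, Phys. Rev. D \textbf{14}, 3251 (1976).
\bibitem{BG} L.~Boccardo and T.~Gallou\"et, J. Funct. Anal. \textbf{87}, 149 (1989).
\end{thebibliography}

\end{document}
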